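# Limit laws for the subspectra of convex billiards with $n$-fold symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent numerical work found that chaotic billiards with $C_n$ symmetry depart from Gaussian Orthogonal Ensemble (GOE) statistics in the singlets, and from Gaussian Unitary Ensemble (GUE) statistics in the doublets, as $n$ grows. The effect was attributed to classical stickiness. We prove such a departure for every convex $C_n$ billiard as $n\to\infty$ and determine its limit. Let $N$ be the level number within a symmetry subspace. For $n\ll N\ll n^3$, asymptotically at least half of the singlet spacings collapse to zero, which excludes both the GOE and the Berry–Robnik–Brody distributions. For $n\ll N\ll n^2$, the pair correlation within and between all subspaces is Poissonian, apart from time-reversal partners. For $n\ll N=n^{1+o(1)}$, we obtain the complete joint law. The subspectra are independent, with $p(s)=e^{-s}$ for doublets and $p(s)=\frac12\delta(s)+\frac14e^{-s/2}$ for singlets. None of these results depends on the sticky fraction of phase space.

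---

*Introduction* – Discrete symmetries decide which random-matrix ensemble should describe a quantum spectrum. Classically chaotic systems are expected to follow the Gaussian ensembles [1], and generic integrable systems Poisson statistics [2], once the symmetry subspaces are separated. Leyvraz, Schmit, and Seligman (LSS) found that a chaotic billiard with only $C_3$ symmetry has GOE singlets and GUE doublets [3]. This was explained semiclassically [4] and recently confirmed in another $C_3$ billiard [5].

Do Carmo and Araújo Lima [6] quantized the $C_n$ version of the LSS billiard, a regular polygon whose vertices are rounded by two circular arcs. They fitted the spacing distributions with the Berry–Robnik–Brody (BRB) formula and its unitary analogue. From $n=3$ to $n=15$, the singlet repulsion parameter $\beta$ fell from $0.92$ to $0.15$, and the doublet parameter $\gamma$ from $0.97$ to $0.61$. They related this trend to the sticky phase-space fraction $\rho_{\rm st}$ and suggested that different subspectra are correlated.

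Nearly circular chaotic billiards are known, from numerics and physical arguments, to lose level repulsion through localization in angular momentum [7,8]. Time reversal then produces quasi-degenerate pairs, known as the Shnirelman peak [8–10]. The proofs of Poisson pair correlation closest to our setting concern integrable systems such as flat tori and boxes [11].

In this letter, we prove that the trend of Ref. [6] occurs in all convex $C_n$ billiards at large $n$. We replace the fits by limit laws with no free parameter and determine the local correlations between subspectra. The physical mechanism is that of Refs. [7–10]. Our contribution is to prove the resulting statistics for the exact Dirichlet spectrum of each billiard, with no average over shapes and no assumption on the dynamics. Throughout, $A\ll B$ means $A/B\to0$ as $n\to\infty$.

*Classical convex $C_n$ billiards* – Let $\Omega$ be a bounded convex domain invariant under rotation by $2\pi/n$ about the origin, with $n\ge3$. We scale it to have circumradius 1. This class contains the billiards of Ref. [6]. It also contains the disk, the regular polygons, and the rounded polygons that are chaotic by Bunimovich's defocusing mechanism [12].

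We need two geometric facts. First, the rotated copies of a farthest boundary point span a regular $n$-gon in $\overline\Omega$. Writing $D_\rho$ for the centered disk of radius $\rho$, we get

$$D_{\cos(\pi/n)}\subset\Omega\subset D_1. \tag{1}$$

Second, let $\mathbf r$ be a boundary point with outward normal $\boldsymbol\nu$. By convexity, every rotated copy $\mathbf r'$ satisfies $\mathbf r'\cdot\boldsymbol\nu\le\mathbf r\cdot\boldsymbol\nu$. One copy makes an angle of at most $\pi/n$ with $\boldsymbol\nu$, so $\mathbf r\cdot\boldsymbol\nu\ge|\mathbf r|\cos(\pi/n)$. Hence

$$|\mathbf r\times\boldsymbol\nu|\le\tau\;\mathbf r\cdot\boldsymbol\nu,\qquad \tau=\tan(\pi/n). \tag{2}$$

Equation (2) suggests the relevant energy scale. At momentum $k$, a collision changes the angular momentum by $O(k/n)$, so reversing the sense of rotation typically takes at least of order $n$ collisions. The Heisenberg time of a subspace is of order $\sqrt{N/n}$ collisions, which is shorter when $N\ll n^3$. We now prove the quantum counterpart of this estimate.

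*Quantum convex $C_n$ billiards* – The subspace $m$ (mod $n$) consists of the functions with $\psi(r,\theta+2\pi/n)=e^{2\pi im/n}\psi(r,\theta)$. It is a singlet if $2m\equiv0$ and a doublet otherwise. Let $E_a=k_a^2$ be its Dirichlet eigenvalues in increasing order, with orthonormal eigenfunctions $\psi_a$. The unfolded levels are

$$x_a^{(m)}=\frac{|\Omega|\,E_a}{4\pi n}.$$

For $N\ge n$, the window $[N,2N]$ contains

$$N\left[1+O\!\left(n^{-2}+\sqrt{n/N}\right)\right] \tag{3}$$

of them (Supplemental Material, Sec. A). The cumulative spacing distribution is

$$I_m(s)=\frac1N\,\#\{a:\ x_a,x_{a+1}\in[N,2N],\ x_{a+1}-x_a\le s\}.$$

We first show that an isolated level has a sharp angular momentum $L=-i\partial_\theta$. The estimate is an inclusion bound of the Barnett–Hassell type [13], applied to $L\psi_a$. We prove it directly because its constant must not depend on $\Omega$.

**Lemma.** *Suppose that $d_a=\min_{b\ne a}|E_b-E_a|>0$, the minimum being taken within the subspace, and let $\langle L\rangle_a=\langle\psi_a,L\psi_a\rangle$. Then*

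$$\Delta L_a:=\|(L-\langle L\rangle_a)\psi_a\|\le\frac{3\tau E_a}{\min(d_a,k_a)}. \tag{4}$$

*Proof.* Write $E=k^2=E_a$ and $d=\min(d_a,k)$. By convexity, the domain of the Dirichlet Laplacian is $H^2\cap H_0^1$ [14]. For $w$ in this domain, put $v=(-\nabla^2-E)w$. The divergence theorem for the field $2\,\mathrm{Re}[(\mathbf r\cdot\nabla\bar w)\nabla w]-\mathbf r|\nabla w|^2$ gives Rellich's identity [15]:

$$Q(w):=\oint\mathbf r\cdot\boldsymbol\nu\,|\partial_\nu w|^2=2E\|w\|^2-2\,\mathrm{Re}\!\int_\Omega v\;\mathbf r\cdot\nabla\bar w. \tag{5}$$

In particular, $Q(\psi_a)=2E$.

The function $u=L\psi_a$ lies in $H^1$ and in the same subspace. It solves $(\nabla^2+E)u=0$, with boundary value $-i(\mathbf r\times\boldsymbol\nu)\partial_\nu\psi_a$. Choose

$$w=\sum_{b\ne a}\frac{\langle\psi_b,u\rangle}{E_b-E}\,\psi_b,\qquad\text{so that}\qquad v=u-\langle L\rangle_a\psi_a.$$

Then $\|w\|\le\|v\|/d$ and $\|\nabla w\|\le\sqrt{E+d}\,\|v\|/d$. We have $|\mathbf r|\le1$ and $d\le k$, and $k>2.4$ because $\Omega\subset D_1$. Equation (5) therefore gives

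$$Q(w)\le\frac{2E}{d^2}\left(1+\sqrt{1+1/k}\right)\|v\|^2\le\frac{4.4\,E}{d^2}\|v\|^2.$$

Green's formula, Eq. (2), and the Cauchy–Schwarz inequality now give

$$\|v\|^2=\int_\Omega v\bar u=-\oint\bar u\,\partial_\nu w\le\tau\sqrt{Q(\psi_a)Q(w)}\le\frac{3\tau E}{d}\|v\|.\qquad\square$$

In a singlet, an isolated eigenfunction is real, so its sharp angular momentum must be close to zero. There is room for only a few such states.

**Theorem 1.** *There is an absolute constant $C$ such that, for every convex $C_n$ billiard, every singlet $m$, all $N\ge n$, and all $0<s\le1$,*

$$I_m(s)\ \ge\ \frac12-C\left(\frac1s\sqrt{\frac N{n^3}}+\sqrt{\frac nN}\right). \tag{6}$$

*Proof.* Put $K=\sqrt{4nN}$. By Eq. (1), levels in the window have $k_a\le3K$. Call such a level isolated if no other unfolded level of the subspace lies within $s$ of it. Then $d_a>4ns$.

Complex conjugation preserves a singlet subspace, so an isolated $\psi_a$ is real up to a phase and $\langle L\rangle_a=0$. The Lemma gives

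$$\|L\psi_a\|\le L_0:=C\left(\frac{K^2}{n^2s}+\frac Kn\right).$$

Extend $\psi_a$ by zero to $D_1$ and expand it in normalized disk modes. These have angular momentum $l\in m+n\mathbb Z$ and wavenumber $j_{|l|,y}$, the $y$th zero of $J_{|l|}$. The coefficients satisfy

$$\sum l^2|c_{ly}|^2\le L_0^2,\qquad \sum j_{|l|,y}^2|c_{ly}|^2=E_a\le9K^2.$$

By Chebyshev's inequality, at least half of the weight lies on modes with $|l|\le2L_0$ and $j_{|l|,y}\le6K$. There are $O[(L_0/n+1)K]$ such modes. The $\psi_a$ are orthonormal, so Bessel's inequality bounds the number of isolated levels by twice the number of modes. This is at most

$$CN\left(\frac1s\sqrt{\frac N{n^3}}+\frac1n+\sqrt{\frac nN}\right).$$

Every other level in the window, except possibly the first and the last, is an endpoint of a spacing counted by $I_m(s)$. Each spacing has two endpoints. Equation (6) follows from Eq. (3), because $1/n$ is the geometric mean of $\sqrt{N/n^3}$ and $\sqrt{n/N}$ and can be absorbed. $\square$

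For $n\ll N\ll n^3$, any limiting singlet distribution thus has an atom of weight at least $1/2$ at $s=0$. The GOE density is bounded, and so is the BRB density, uniformly in $\beta,\rho_{\rm st}\in[0,1]$. No choice of these parameters describes the singlets in this range.

*Level statistics in subspectra* – We next treat the doublets and the correlations between subspaces. Define

$$R_{mm'}(s)=\frac1N\,\#\{(a,b):\ x_a^{(m)},x_b^{(m')}\in[N,2N],\ |x_a^{(m)}-x_b^{(m')}|\le s\},$$

with $a\neq b$ when $m=m'$. Uncorrelated levels give $2s$, whereas the GUE gives $O(s^3)$ at small $s$. In the next two theorems, the convex billiard and the labels $m$ may depend on $n$ arbitrarily. The proofs are in the Supplemental Material.

**Theorem 2.** *If $n\ll N\ll n^2$, then for every fixed $s>0$,*

$$R_{mm'}(s)=2s+o(1)+\begin{cases}1,&m+m'\equiv0\pmod n,\\0,&\text{otherwise.}\end{cases} \tag{7}$$

Every doublet therefore has Poisson pair correlation. Distinct subspaces not related by time reversal have no pair correlation on the scale of the mean spacing, even for neighboring labels such as $m=1$ and $m'=2$. For a singlet, $I_m(s)\le R_{mm}(s)/2\to\frac12+s$, so the atom of Theorem 1 has weight exactly $1/2$ in this range.

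The doublet eigenfunctions are also constrained. By Eq. (4), a level isolated by $s$ has

$$\Delta L_a/k_a=O\!\left(s^{-1}\sqrt{N/n^3}+1/n\right).$$

By Eq. (7), the fraction of levels that are not isolated is at most $2s+o(1)$. Hence $\Delta L_a/k_a\to0$ for all but a vanishing fraction of doublet states, whereas a state equidistributed in phase space would give $1/2$. The same conclusion holds for all $n\ll N\ll n^3$ unless the spacing distribution develops an atom at zero. In that whole range, a doublet cannot have both GUE spacings and ergodic eigenfunctions.

In a narrower range we obtain all local statistics.

**Theorem 3.** *Let $n\ll N$ and $\log N/\log n\to1$. Take a fixed number $q$ of subspaces, with $m_i\not\equiv\pm m_j$ for $i\ne j$, of which the first $q_{\rm s}$ are singlets and the rest doublets. Let $t$ be uniform in $[N,2N]$. Then the point processes $\{x_a^{(m_i)}-t\}_a$ converge jointly in distribution to independent processes. A doublet gives a Poisson process of intensity $1$. A singlet gives a Poisson process of intensity $1/2$ with every point doubled.*

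*The spacing distribution of the superposition, rescaled to unit mean, converges weakly to*

$$p(s)=(1-\kappa)\,\delta(s)+\kappa^2e^{-\kappa s},\qquad\kappa=1-\frac{q_{\rm s}}{2q}. \tag{8}$$

For a single subspace, this reads

$$p_{\rm doublet}(s)=e^{-s},\qquad p_{\rm singlet}(s)=\tfrac12\delta(s)+\tfrac14e^{-s/2}. \tag{9}$$

Frahm and Shepelyansky used the form (8) for rough billiards, with the weight of the peak taken from numerical data [8]. Here both the form and the weight are derived. A superposition of many independent sequences is known to approach Poisson statistics [16]. The proof shows that each individual subspectrum is already such a superposition.

*Conclusions* – Convexity and a large symmetry order are enough to destroy random-matrix statistics over a long stretch of each subspectrum. GOE and BRB statistics fail for singlets when $n\ll N\ll n^3$, and GUE statistics fail for doublets when $n\ll N\ll n^2$. The limits (7)–(9) are the same for integrable, polygonal, and chaotic tables, so they do not depend on $\rho_{\rm st}$.

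These results suggest a different reading of the data in Ref. [6]. Subspaces of the same type share a limit law, so their fitted parameters can agree while their levels are locally independent. Singlets tend to clustering and doublets only to Poisson statistics, which would make $\beta$ fall faster than $\gamma$. This reading is an interpretation: the data have $n\le15$ and $N$ up to about $10^4$, outside the asymptotic ranges proved here.

We do not claim that the exponents are optimal. If angular momentum diffuses as in Refs. [7,8], it relaxes after about $n^2$ collisions, which heuristically places the onset of random-matrix behavior near $N\sim n^5$. Proving this, and extending Theorem 3 to $N=n^{1+c}$ with fixed $c>0$, remain open. The limit $N\to\infty$ at fixed $n$, to which the conjecture of Ref. [1] refers, is not affected.

---

## Supplemental Material

We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B=O(A)$. For a real number $z$, $\|z\|$ is its distance to the nearest integer. Set

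$$K=\sqrt{4nN},\qquad M=K/n,\qquad\text{so that}\quad N=KM/4.$$

For the disk, the window is $K\le k\le\sqrt2K$, and the mean spacing in $k$ is $2n/k\asymp1/M$. We call each $l\in m+n\mathbb Z$ a *channel*. Only $O(M)$ channels have levels in the window.

### A. Comparison with the disk

Extension by zero preserves each subspace. Let $j_a$ be the ordered wavenumbers of $D_1$ in the subspace $m$. Equation (1) and the min–max principle give $j_a\le k_a\le j_a/\cos(\pi/n)$. Since $\cos^2(\pi/n)\le|\Omega|/\pi\le1$,

$$x_a=\frac{j_a^2}{4n}\left[1+O(n^{-2})\right]. \tag{S1}$$

For $k>|l|$, define

$$\sigma_l(k)=\sqrt{1-l^2/k^2},\qquad F_l(k)=\frac{k\sigma_l-|l|\arccos(|l|/k)}{\pi}+\frac14.$$

Then $F_l'=\sigma_l/\pi$ and $F_l\le k\sigma_l^3/\pi+1/4$. We use the following consequence of Theorem 1.4 of Ref. [17]. There is a continuous increasing function $\Theta_l$, the normalized Bessel phase, such that

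$$\Theta_l(j_{|l|,y})=y,\qquad\max\left\{0,\ F_l-\frac1{k\sigma_l^3}\right\}<\Theta_l<F_l. \tag{S2}$$

Consecutive zeros of $J_{|l|}$ are more than 3 apart, by Sturm comparison.

Treating $k\sigma_l^3\ge1$ and $k\sigma_l^3<1$ separately, Eq. (S2) shows that channel $l$ has $F_l(k)+O(1)$ levels below $k$. Comparing the sums over $l\in m+n\mathbb Z$, $|l|<k$, with integrals gives, for $k\geq1$,

$$\#\{a:j_a\le k\}=\frac{k^2}{4n}+O(k),\qquad\sum_l\frac{\sigma_l}{\pi}=\frac k{2n}+O(1). \tag{S3}$$

Together with Eq. (S1), this proves Eq. (3).

From now on $n\ll N\ll n^2$. Equivalently,

$$M\to\infty,\qquad M^3=o(K). \tag{S4}$$

By Eq. (S1), replacing $\Omega$ by the disk moves each relevant unfolded level by $o(1)$, uniformly. The limit (7) is continuous in $s>0$, and the estimates below are unchanged if the ends of $[N,2N]$ move by $O(1)$. Such displacements also preserve the limits of point processes. It therefore suffices to prove Theorems 2 and 3 for the disk.

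Call $(l,y)$ a *bulk* level if the root $k$ of $F_l(k)=y$ satisfies $k-|l|\ge K/\sqrt M$, and an *edge* level otherwise. A bulk level has $\sigma_l\gtrsim M^{-1/4}$. By Eq. (S2), this root differs from $j_{|l|,y}$ by

$$O\!\left(K^{-1}\sigma_l^{-4}\right)=O(M/K)=o(1/M).$$

We may therefore replace each bulk level by its root.

Edge levels near the window satisfy $y\lesssim KM^{-3/4}$ and $j_{|l|,y}-|l|<2K/\sqrt M$. There are $O(NM^{-3/4})$ of them in each subspace. A unit interval of $k$ contains $O(\sqrt M)$ of them, at most one from each eligible channel.

### B. Proof of Theorem 2

We use a standard counting estimate. If $|G''|\asymp\Lambda$ on an interval of length $Y$ and $0<\eta<1/2$, then the number of integers $y$ in the interval with $\|G(y)\|\le\eta$ is

$$2\eta Y+O\!\left(Y\Lambda^{1/3}+\Lambda^{-1/2}+1\right). \tag{S5}$$

For $\Lambda\ge1$ this is trivial. For $\Lambda<1$, it follows from the Erdős–Turán inequality [19] with $\lfloor\Lambda^{-1/3}\rfloor$ harmonics and van der Corput's bound $|\sum_y e^{2\pi ihG(y)}|\lesssim Y(h\Lambda)^{1/2}+(h\Lambda)^{-1/2}$ [18].

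Take channels $l\in m+n\mathbb Z$ and $l'\in m'+n\mathbb Z$, and let $\lambda\le\mu$ be their absolute values. Call the channels *separated* if $\mu-\lambda\ge n/2$, and *twins* if $0<\mu-\lambda<n/2$. Each $l$ has at most two twins $l'$. Steps 1–3 count pairs of bulk levels.

**Step 1: separated channels.** Use $y=F_\mu(k)$ as the variable and put $G(y)=F_\lambda(k)$. The levels of channel $\mu$ are the integer values of $y$. Such a level has a partner in channel $\lambda$ within unfolded distance $s$ precisely when

$$\|G(y)\|\le[1+o(1)]\,\eta(k),\qquad\eta(k)=\frac{2ns\,\sigma_\lambda}{\pi k}.$$

The partner is then a bulk level. It lies in the window with $O(1)$ exceptions per pair of channels. Differentiation gives

$$G'=\frac{\sigma_\lambda}{\sigma_\mu},\qquad G''=-\frac{\pi(\mu^2-\lambda^2)}{k^3\sigma_\lambda\sigma_\mu^4}. \tag{S6}$$

Fix a small $\varepsilon>0$. Cut the range of $k$ geometrically into $O_\varepsilon(\log M)$ pieces on which $k-\mu$ varies by a factor of at most $1+\varepsilon$. On each piece, $k$, $\sigma_\lambda$, $\sigma_\mu$, $\eta$, and $G''$ are constant up to factors $1+O(\varepsilon)$. Since $(\mu-\lambda)^2\le\mu^2-\lambda^2\le k^2\sigma_\lambda^2$,

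$$Y\lesssim K\sigma_\mu^3,\qquad\frac{(\mu-\lambda)^2}{K^3\sigma_\mu^4}\lesssim\Lambda\lesssim\frac1{K\sigma_\mu^4}.$$

Apply Eq. (S5) with an upper and a lower bound for $\eta$ on the piece. The error is

$$O\!\left(K^{2/3}\sigma_\mu^{5/3}+\frac{K^{3/2}\sigma_\mu^2}{\mu-\lambda}+1\right).$$

Because $\sigma_\mu^2\asymp(k-\mu)/K$, the powers of $\sigma_\mu$ sum geometrically over the pieces. For fixed $l$, the sum of $1/(\mu-\lambda)$ over separated $l'$ is $O(n^{-1}\log M)$. The total error is therefore

$$O_\varepsilon\!\left(M^2K^{2/3}+M^2K^{1/2}\log M\right)=o(KM)=o(N),$$

by Eq. (S4).

Up to a factor $1+O(\varepsilon)$, the main term for one pair of channels is $\int2\eta\,(\sigma_\mu/\pi)\,dk$. At each $k$, the pairs that are not separated or not in the bulk number $O(M^{3/2})=o(M^2)$. By Eq. (S3), the sum of the main terms is asymptotic to

$$\int_K^{\sqrt2K}\frac{4ns}k\left(\frac k{2n}\right)^2dk=2sN.$$

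Letting $\varepsilon\to0$ after $n\to\infty$, we find that separated channels contribute $2sN+o(N)$.

**Step 2: twins.** Put $d=\mu-\lambda$, so that $1\le d<n/2$. The levels with $\mu<\varepsilon K$ or $\sigma_\mu<\varepsilon$ number $O(\varepsilon N)+o(N)$, and each has $O(1)$ partners in twin channels. For the remaining levels,

$$G'-1=\frac{\mu^2-\lambda^2}{k^2\sigma_\mu(\sigma_\lambda+\sigma_\mu)}\asymp_\varepsilon\frac dK.$$

As $y$ runs over an interval of length $O(K)$, the monotone function $G(y)-y$ passes near $O_\varepsilon(d)$ integers. It stays within $O(1/M)$ of each of them for $O_\varepsilon(K/(Md)+1)$ integer values of $y$. One pair of twins thus contributes $O_\varepsilon(K/M+d)=O_\varepsilon(n)$.

There are $O(M)$ pairs of twins, giving $O_\varepsilon(K)=o(N)$ in total. Letting $\varepsilon\to0$, twins contribute $o(N)$.

**Step 3: $\mu=\lambda$.** Different zeros of one Bessel function are too far apart to contribute, and a level is not paired with itself. The only remaining case is $l'=-l\ne0$ with the same $y$. It occurs exactly when $m+m'\equiv0$. Every bulk level with $l\neq0$ then has one such partner, which contributes $N+o(N)$.

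**Step 4: edge levels.** Cut $[N,2N]$ into unit cells. For either subspace, let $b_i$ and $e_i$ be the numbers of bulk and edge levels in cell $i$. Steps 1–3 with $m=m'$ and $s=1$ give $\sum b_i^2=O(N)$. Section A gives

$$\sum e_i^2\lesssim\sqrt M\cdot NM^{-3/4}=NM^{-1/4}.$$

By the Cauchy–Schwarz inequality, the pairs within distance $s$ that contain an edge level number $O(NM^{-1/8})=o(N)$. Adding the four contributions proves Eq. (7). $\square$

### C. Proof of Theorem 3

Now $M\to\infty$ and $M=n^{o(1)}$. Put $k=\sqrt{4nt}$. Cut its range into intervals $J=[k_0,k_0+n]$, dropping a remainder of probability $O(1/M)$. On each $J$, the density of $k$ is constant up to a factor $1+O(1/M)$. Steps 1 and 2 are uniform in $J$.

**Step 1: single channels.** Keep the channels with $0<|l|\le k_0-2K/\sqrt M$. Only $O(\sqrt M)$ other channels have levels near $J$. Each of them has a level within bounded unfolded distance of $t$ with probability $O(1/M)$, so they do not affect the limit.

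In a singlet, the channels $\pm l$ have identical levels. We keep $l>0$ and double every point at the end. The kept channels of all $q$ subspaces then have distinct values of $|l|$.

For a bounded interval $B$, let $A_l(B)$ be the event that channel $l$ has an unfolded level in $t+B$. On $J$, $\sigma_l$ is constant up to a factor $1+O(M^{-1/2})$. Hence $A_l(B)$ lies between two events of the form "$F_l(k)$ mod 1 belongs to a fixed arc". Both arcs have length $\omega_l(B)+o(1/M)$, where

$$\omega_l(B)=\frac{2n\,\sigma_l(k_0)}{\pi k_0}\,|B|=O(1/M).$$

By Eq. (S3), $\sum_l\omega_l(B)$ tends to $|B|$ for a doublet and to $|B|/2$ for a singlet.

**Step 2: separated channels are independent.** Fix $r$ and take pairwise separated kept channels $l_1,\dots,l_r$. Below, $C$ denotes constants that depend only on $r$. We claim that for every nonzero $\mathbf h\in\mathbb Z^r$ with $|h_i|\le M^{r+1}$,

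$$\left|\frac1n\int_J\exp\Big(2\pi i\sum_ih_iF_{l_i}(k)\Big)dk\right|\le M^Cn^{-1/r}. \tag{S7}$$

Put $k=nv$, so that $v\asymp M$ runs over a unit interval, and write the sum in the exponent as $n\Psi(v)$. Then

$$\Psi'(v)=\frac{g(v^2)}{\pi v},\qquad g(z)=\sum_ih_i\sqrt{z-z_i},\qquad z_i=\frac{l_i^2}{n^2}.$$

Here $|z_i-z_j|\ge1/4$ for $i\neq j$, and $1\le z-z_i\lesssim M^2$. For $p=0,\dots,r-1$,

$$g^{(p)}(z)=c_p\sum_i\left(h_i\sqrt{z-z_i}\right)(z-z_i)^{-p},\qquad c_p\ne0.$$

This is a Vandermonde system. Its nodes $(z-z_i)^{-1}$ lie in $(0,1]$ and are $\gtrsim M^{-4}$ apart. At least one $|h_i|\sqrt{z-z_i}$ is $\ge1$, so inverting the system gives $\max_p|g^{(p)}(z)|\gtrsim M^{-4(r-1)}$. Since $g(z)=\pi\sqrt z\,\Psi'(\sqrt z)$, at every $v$ we have

$$\max_{1\le p\le r}|\Psi^{(p)}(v)|\ge M^{-C},\qquad\max_{1\le p\le r+1}|\Psi^{(p)}(v)|\le M^C.$$

The unit interval therefore splits into $O(M^{2C})$ pieces, on each of which one derivative of order $p\le r$ stays above $M^{-C}/2$ in modulus. If $p\ge2$, van der Corput's lemma [20] bounds the integral over the piece by $O[(nM^{-C})^{-1/p}]$. If $p=1$, integration by parts gives $O(M^{3C}/n)$. Summing over the pieces and enlarging $C$ proves Eq. (S7).

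We now use the Erdős–Turán–Koksma inequality [19]. For a probability measure on the $r$-torus, it bounds the difference between the measure and the volume of any box by a constant times $H^{-1}+\sum_{0<|\mathbf h|_\infty\le H}|\hat c_{\mathbf h}|$, where $\hat c_{\mathbf h}$ are the Fourier coefficients. With $H=\lfloor M^{r+1}\rfloor$, this is $O(M^{-r-1}+M^Cn^{-1/r})$, which is $o(M^{-r})$ because $M=n^{o(1)}$. Thus

$$\mathbb P\Big(\bigcap_{i=1}^rA_{l_i}(B_i)\ \Big|\ k\in J\Big)=\prod_{i=1}^r\omega_{l_i}(B_i)+o(M^{-r}). \tag{S8}$$

**Step 3: moments.** For each subspace, fix finitely many disjoint bounded intervals $B$, and count the kept levels in each $t+B$. A channel contributes at most one level in total. A mixed factorial moment of order $r$ is therefore a sum of probabilities $\mathbb P(\bigcap_i A_{l_i}(B_i))$ over $O(M^r)$ tuples of distinct channels.

Only $O(M^{r-1})$ of these tuples contain twins. By Eq. (S8) and Step 1, the tuples without twins sum, in the limit, to the factorial moment of independent Poisson variables with means $|B|$ or $|B|/2$.

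It remains to bound the contribution of tuples with twins. Let $X$ be the total number of counted levels. Sort the channels by subspace and by the sign of $l$. This gives at most $2q$ families, none of which contains twins. By Eq. (S8), the count in each family has bounded moments of every fixed order, and hence so does $X$.

Let $T$ be the event that two counted levels come from twin channels. By Step 2 of Sec. B, there are $o(N)$ such pairs within any fixed unfolded distance. Averaging over all $t$ gives $\mathbb P(T)\to0$. The tuples with twins contribute at most

$$\mathbb E[X^r\mathbf 1_T]\le\left(\mathbb E X^{2r}\right)^{1/2}\,\mathbb P(T)^{1/2}\to0.$$

Independent Poisson variables are determined by their moments, so the counts converge jointly. Doubling the singlet points proves the first part of the theorem.

**Step 4: spacings.** Superpose the $q$ sequences and multiply the levels by $q$. Let $s_a$ be the spacings in $[qN,2qN]$. The probability that a random interval of length $s$ contains no level is

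$$\frac1{qN}\sum_a\max(s_a-s,0)+o(1).$$

By Step 3, it tends to $e^{-\kappa s}$, because the distinct points of the limit have density $\kappa=1-q_{\rm s}/(2q)$. The sum is convex in $s$, so its one-sided derivatives converge as well:

$$\frac{\#\{a:s_a>s\}}{qN}\to\kappa e^{-\kappa s}\qquad(s>0).$$

By Eq. (3), there are $qN[1+o(1)]$ spacings in all. The remaining weight $1-\kappa$ therefore sits at $s=0$, which proves Eq. (8). $\square$
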